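\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Symm}[1]{\mathfrak{S}_{#1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
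\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The matching complex in a stable range]{The Mod $p$ Homology of the
Matching Complex in a Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc computed the rational homology of the matching complex $\M_n$. We prove an
analogue of his theorem modulo every odd prime $p$. It gives the Brauer
character of the mod $p$ homology, and hence the exact $p$-rank of the integral
homology, in a range of degrees that starts at the first nonvanishing group and
grows linearly with $n$. The answer is expressed through the Verlinde category
of $\GL_{(p-1)/2}$. For $p=5$, it shows that the $5$-torsion in $\M_{14}$ fits
into an infinite family of groups whose ranks are Fibonacci numbers.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p=2h+1$ is an odd prime and $[n]=\{1,\dots,n\}$. The faces of the
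\emph{matching complex} $\M_n$ are the sets of pairwise disjoint edges on $[n]$.
A face of dimension $d$ leaves
\[
k=n-2d-2
\]
vertices unmatched, and we use $k$ to index homology. The \emph{$p$-rank} of a
finite abelian group $A$ is the dimension of $A/pA$.

Over the rationals, everything is known.

\begin{theorem}[Bouc \cite{Bouc}]\label{bouc}
$\tilde H_d(\M_n;\mathbb{Q})$ is the sum of the Specht modules indexed by the
self-conjugate partitions of $n$ with $k$ diagonal boxes. In particular,
$\tilde H_d(\M_n;\ZZ)$ is finite when $n<k^2$.
\end{theorem}

Much less is known about torsion. Bouc \cite{Bouc} and Shareshian and Wachs
\cite{ShWa} showed that the lowest nonzero group is an elementary $3$-group for
almost all $n$. Starting from a computation of Andersen, Jonsson \cite{J1} found
$5$-torsion in $\tilde H_4(\M_{14};\ZZ)$. He later detected $7$-, $11$- and
$13$-torsion by computer and conjectured that every odd prime occurs \cite{J2}.
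For large $k$, his conjecture predicts $p$-torsion from $n=pk-h(h+1)$ onwards. He
also found that $\tilde H_4(\M_{14};\ZZ)$ has $5$-rank $233$, and suggested that
this is a Fibonacci number for a reason.

Our aim is to determine how much $p$-torsion there is and how the symmetric group
$\Symm n$ acts on it. For a sequence $\gamma$ of integers with sum $|\gamma|=n$,
let $\chi^\gamma$ be the virtual character of $\Symm n$ corresponding to the
Jacobi--Trudi determinant $s_\gamma$. It is zero or, up to sign, irreducible. Let
$\mathcal{Q}_j$ be the set of partitions of $2j$ with a Frobenius symbol of the
form $(a_1-1,\dots,a_r-1\mid a_1,\dots,a_r)$; this set is empty for $j<0$.

Put $\rho=(h,\dots,2,1)$. For $S\subseteq[h]$, write $\|S\|$ for the sum of the
elements of $S$. For large $k$ there is a unique partition $\mu=\mu(k,S)$ with
$h$ parts such that
\begin{itemize}
\item $|\mu|=pk-2\|S\|$ and $\mu_1-\mu_h\le h+1$;
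\item modulo $p$, the entries of $\mu+\rho$ are the numbers $-c$ for $c\in S$ and
$c$ for $c\in[h]\setminus S$, in some order.
\end{itemize}

\begin{theorem}\label{main}
There are $\varepsilon>0$ and $n_0$, depending only on $p$, with the following
property. If $n\ge n_0$ and $n\le(p+\varepsilon)k$, then the Brauer character of
$\tilde H_d(\M_n;\FF_p)\otimes\sgn$ is
\begin{equation}\label{formula}
\sum_{S\subseteq[h]}\ \sum_{\alpha}\ \sum_{\kappa}\ \chi^{(\alpha,\kappa)} .
\end{equation}
Here $\alpha\in\ZZ^h$ runs over the sequences with $\alpha\equiv\mu(k,S)\pmod p$
and $|\alpha|=|\mu(k,S)|$, the partition $\kappa$ runs over $\mathcal{Q}_j$ with
$2j=n-|\mu(k,S)|$, and $(\alpha,\kappa)$ is the concatenation.
\end{theorem}

Only finitely many terms of (\ref{formula}) are nonzero. Let $b(n,k)$ be its value
at the identity.

\begin{corollary}\label{ranks}
After increasing $n_0$, the following hold.
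\begin{enumerate}
\item In the range of Theorem~\ref{main}, the group $\tilde H_d(\M_n;\ZZ)$ is
finite of $p$-rank $\sum_{i\ge0}(-1)^i\,b(n,k+2i)$.
\item Let $k\ge n_0$. There is no $p$-torsion in $\tilde H_d(\M_n;\ZZ)$ for
$n<pk-h(h+1)$. For $n=pk-h(h+1)$, the module $\tilde H_d(\M_n;\ZZ)\otimes\FF_p$ is
simple. Its dimension is the number of standard tableaux of shape $\mu(k,[h])$ in
which every intermediate shape $\lambda$ satisfies $\lambda_1-\lambda_h\le h+1$.
\item For $p=5$ and $k\ge n_0$, the $5$-rank of $\tilde H_{2k-4}(\M_{5k-6};\ZZ)$ is
the Fibonacci number $F_{5k-7}$.
\end{enumerate}
\end{corollary}

In particular, every odd prime occurs, and for large $k$ it starts exactly where
Jonsson predicted. Table~\ref{tab} compares the formula with known ranks. These
small cases are not covered by our proof, so they serve as an independent check.

\begin{table}[ht]
\caption{Values of $b(n,k)$, with $f^\gamma=\chi^\gamma(1)$. Each agrees with the
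$p$-rank of $\tilde H_d(\M_n;\ZZ)$ recorded in \cite{J2}.}\label{tab}
\begin{tabular}{|c|c|c||l|}
\hline
$p$&$n$&$d$&$b(n,k)$\\ \hline\hline
3&10&2&$f^{(10)}=1$\\
3&12&3&$f^{(12)}+f^{(10,1,1)}=56$\\
3&14&4&$f^{(12,1,1)}+f^{(10,2,1,1)}=2157$\\
3&15&4&$f^{(15)}+f^{(13,1,1)}=92$\\
5&14&4&$f^{(7,7)}-f^{(11,3)}+f^{(12,2)}=233$\\ \hline
\end{tabular}
\end{table}

The proof starts by placing a symplectic space of dimension $p-1$ at each
unmatched vertex. Modulo $p$, this changes the chain complex only by negligible
modules, but it provides a filtration by highest weights. We compute the
contribution of the large weights on a Grassmannian. To discard the small
weights, we show that anything they contribute must be visible to tensor space
for $\GL_{h+1}$, and we rule this out using the homology of symmetric groups.

Several ingredients are borrowed. The Koszul description of the chain complex is
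that of Reiner and Roberts \cite{RR}. The symplectic Koszul complex and its
Grassmannian model were used in characteristic zero by Sam, Snowden and Weyman
\cite{SSW}. The Verlinde category is due to Georgiev and Mathieu \cite{GM}; see
Gruber \cite{Gr} for its use with tilting complexes. Passing to quotients by Young
groups is the method of \cite{J1}.

Section~\ref{groups} contains the general representation theory, and
Section~\ref{model} introduces the symplectic model. Large and small weights are
treated in Sections~\ref{large} and~\ref{small}, and the latter ends with the
proof of Theorem~\ref{main}. Section~\ref{further} lists what remains open.

\section{Algebraic group actions on chain complexes}\label{groups}

We work over $\FF=\overline{\FF}_p$. Degrees are homological unless stated
otherwise, and $Y[i]$ is $Y$ with its degrees raised by $i$. A complex is
\emph{built from} certain complexes if it is an iterated extension of them in the
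derived category. We write $\nabla(\lambda)$, $\Delta(\lambda)$, $L(\lambda)$ and
$T(\lambda)$ for the induced, Weyl, simple and tilting modules, and $W^{(r)}$ for
a Frobenius twist. A module is \emph{good} if it has a filtration by induced
modules.

Let $V$ be a symplectic space of dimension $2h$, let $\bG=\mathrm{Sp}(V)$, and let
$U\subset V$ be Lagrangian. The stabilizer of $U$ has Levi factor $\bL=\GL(U)$ and
unipotent radical $\bN$. We write $\Ind$ for induction from the opposite parabolic
subgroup to $\bG$.

Let $\lambda\in\ZZ^h$ be dominant and put $l=\lambda+\rho$. We call $\lambda$
\emph{$\bL$-regular} if all $l_a-l_b$ with $a<b$ are prime to $p$. It is
\emph{$\bG$-regular} if, in addition, all $l_a+l_b$ and all $l_a$ are prime to $p$.
The corresponding alcove lengths are
\[
\ell_\bL(\lambda)=\sum_{a<b}\Big\lfloor\frac{l_a-l_b}{p}\Big\rfloor,\qquad
\ell(\lambda)=\ell_\bL(\lambda)+\sum_{a<b}\Big\lfloor\frac{l_a+l_b}{p}\Big\rfloor
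+\sum_a\Big\lfloor\frac{l_a}{p}\Big\rfloor .
\]
The only $\bG$-regular weights of length zero are $0$ and $(1,0,\dots,0)$.

For each of $\bG$, $\bL$ and $\GL_{h+1}$, the prime $p$ exceeds the Coxeter number.
We use the following standard facts, in which $\ell$ is the length for the group
in question. See \cite[Part II]{Jan} for (A)--(C) and \cite{NPV} for (D).
\begin{itemize}
\item[(A)] Tensor products of good modules are good. A good module $M$ has a
functorial filtration with quotients $\Hom(\Delta(\lambda),M)\otimes\nabla(\lambda)$.
A bounded complex $Y$ is built from the complexes
$\RHom(\Delta(\lambda),Y)\otimes\nabla(\lambda)$.
\item[(B)] If $\xi$ is regular and $\Ext^i(\Delta(\lambda),L(\xi))\ne0$, then
$\lambda$ is regular, $\lambda\le\xi$ and $i\le\ell(\xi)-\ell(\lambda)$. The
composition factors of $\nabla(\xi)/L(\xi)$ are regular of smaller length.
\item[(C)] If $\lambda$ is regular of positive length, there is an exact sequence
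$0\to\nabla(\lambda')\to\Theta\to\nabla(\lambda)\to0$. Here $\lambda'$ is linked to
$\lambda$ and has length $\ell(\lambda)-1$, and $\Theta$ is a summand of the tensor
product of a singular induced module with another module. Likewise, $T(\lambda)$ is
a summand of such a product with a singular tilting module.
\item[(D)] A singular induced module is free over $\FF[e]/(e^p)$, where $e$ is a
regular nilpotent element of the Lie algebra.
\end{itemize}

If $\lambda$ is $\bG$-regular, then for each $c\in[h]$ exactly one of $\pm c$ occurs
in $l$ modulo $p$. Let $S(\lambda)$ be the set of $c$ for which $-c$ occurs.

\begin{lemma}\label{length}
If $\lambda$ is $\bG$-regular, then
$p\,\ell(\lambda)-h|\lambda|=p\,\ell_\bL(\lambda)-\|S(\lambda)\|$.
\end{lemma}
\begin{proof}
We have $p\ell-p\ell_\bL=h|\lambda|+h|\rho|-\Sigma$, where $\Sigma$ is the sum of
the residues in $[p-1]$ of the numbers $l_a$ and $l_a+l_b$, $a<b$. Put $r(c)=p-c$
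for $c\in S(\lambda)$ and $r(c)=c$ otherwise. The sum belonging to a pair $c<c'$
has residue $r(c')\pm c$, with the minus sign if $c\in S(\lambda)$. Thus
\[
\Sigma=\sum_c\big(c\,r(c)\pm(h-c)c\big)=h|\rho|+\|S(\lambda)\|. \qedhere
\]
\end{proof}

For a module $W$, let $c(W)$ be the maximum of $\langle\nu,2\rho^\vee\rangle$ over
its weights $\nu$, where $2\rho^\vee$ is the sum of the positive coroots. Bounds of
the following kind go back to Friedlander and Parshall \cite{FP}.

\begin{lemma}\label{twist}
\begin{enumerate}
\item For $\GL_{h+1}$, if $M^*$ and $M'$ are good, then
$\Ext^i(M,M'\otimes W^{(1)})=0$ for $i>c(W)$.
\item For $\bG$, suppose that $\lambda$ is regular and that
$\Ext^i(\Delta(\lambda),\nabla(\kappa)\otimes W^{(1)})$ is nonzero. Then $\kappa$ is
regular, $i\le\ell(\lambda)-\ell(\kappa)+c(W)$, and
$|\kappa|\le|\lambda|+p\max|\nu|$, where $\nu$ runs over the weights of $W$.
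\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $M\otimes M'^*$ has a Weyl filtration. The composition factors
$L(p\nu)$ of $W^{(1)}$ are regular of length $\langle\nu,2\rho^\vee\rangle$, so (B)
applies.

For (2), duality identifies the group with
$\Ext^i(\Delta(\kappa),\nabla(\lambda)\otimes W^{(1)})$. By Steinberg's tensor
product theorem, each composition factor $L(\xi)$ of $\nabla(\lambda)\otimes W^{(1)}$
is regular and has $\ell(\xi)\le\ell(\lambda)+c(W)$ and
$|\xi|\le|\lambda|+p\max|\nu|$. Now apply (B).
\end{proof}

We need two functors that discard negligible modules. For the first, let $e$ be
regular nilpotent for $\bG$ and let $\mathsf{A}=\FF[e]/(e^p)$. The cocharacter
$2\rho^\vee$ makes each $\bG$-module a graded $\mathsf A$-module. Fix $n$. Put
$V_0=\FF$ if $n$ is even and $V_0=V$ if $n$ is odd. Choose a complete graded
projective resolution $P_\bullet$ of $V_0$, and define
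\[
F(M)=\Hom_{\mathsf A}(P_\bullet,M),
\]
using maps of degree zero. This is an exact functor to bounded complexes. Its
homology depends only on the image of $M$ in the stable category of graded
$\mathsf A$-modules, and it is zero if $M$ is free.

\begin{lemma}\label{F}
\begin{enumerate}
\item If $a\equiv n\pmod2$, then $H_*F(V^{\otimes a})$ is the sign representation of
$\Symm a$, in degree zero. Inserting the invariant tensor $\omega\in\Lambda^2V$
induces an isomorphism onto $H_*F(V^{\otimes(a+2)})$.
\item Let $|\lambda|\equiv n\pmod2$. Then $H_*F(\nabla(\lambda))$ is one-dimensional
in degree $\ell(\lambda)$ if $\lambda$ is $\bG$-regular, and zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
As an $\mathsf A$-module, $V$ is a Jordan block of size $p-1$, so $V\otimes V$ is
one-dimensional modulo free summands. Since $\dim V\neq0$ in $\FF$, the line
$\FF\omega$ is a direct summand. Hence $\omega:\FF\to V\otimes V$ is a stable
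isomorphism, and the transposition acts stably as $-1$. In particular $V_0$ is
stably invertible, so $H_*F(V_0)$ is the part of internal degree zero of the Tate
cohomology of $\mathsf A$. This is $\FF$ in degree zero, which proves (1). It also
proves (2) for weights of length zero. The rest of (2) follows from (C) and (D) by
induction on length.
\end{proof}

For the second functor, call $\mu$ an \emph{alcove weight} if it is dominant for
$\bL$ and $\mu_1-\mu_h\le h+1$. The other tilting modules $T(\lambda)$ of $\bL$ are
\emph{negligible}. They generate a tensor ideal, and the quotient is a semisimple
tensor category, the Verlinde category \cite{GM}. Replacing a bounded complex $Y$ by
a quasi-isomorphic complex of tilting modules gives an exact tensor functor $\Ver$
on the bounded derived category of $\bL$. We write $\Ver_\mu(Y)$ for the complex of
multiplicity spaces of $T(\mu)$.

By (C), $\Ver\nabla(\lambda)$ is a simple object in degree $\ell_\bL(\lambda)$ if
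$\lambda$ is $\bL$-regular, and is zero otherwise. By Weyl's character formula, the
Euler characteristic of $\Ver_\mu$ on a character $\chi(z_1,\dots,z_h)$ is therefore
\begin{equation}\label{euler}
\sum_{\alpha\equiv\mu\ (p),\ |\alpha|=|\mu|}
[z^\alpha]\ \chi(z)\prod_{a<b}(1-z_b/z_a).
\end{equation}

\begin{lemma}\label{amp}
If $A$ is polynomial of degree $D$ in $U$ or in $U^*$, then $H_i\Ver(A)=0$ for
$|i|>(h-1)D/p$.
\end{lemma}
\begin{proof}
By duality we may assume that $A$ is polynomial in $U$. Singular composition factors
contribute nothing. For regular $\kappa$, induction using (B) shows that
$\Ver L(\kappa)$ lives in degrees $|i|\le\ell_\bL(\kappa)$. Write
$\kappa+(h-1,\dots,0)=\beta+p\nu$ with $0\le\beta_a<p$. The $\beta_a$ are distinct,
so $p|\nu|\le D$. Finally,
$\ell_\bL(\kappa)\le\sum_{a<b}(\nu_a-\nu_b)\le(h-1)|\nu|$.
\end{proof}

\begin{lemma}\label{levi}
Let $\cN$ be a bounded complex of good polynomial $\bL$-modules of degree
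$s\equiv n\pmod 2$. There is a natural isomorphism
\[
H_mF(\Ind\cN)\cong\bigoplus_\mu H_{m-\ell(\mu)}\Ver_\mu(\cN),
\]
where $\mu$ runs over the $\bG$-regular alcove partitions of $s$.
\end{lemma}
\begin{proof}
We first show that $\Ind T$ is free over $\mathsf A$ when $T$ is a negligible
polynomial tilting module. Let $\mathcal T$ be the associated bundle on the
Lagrangian Grassmannian. Consider the periodic complex of copies of $\mathcal T$
whose maps are alternately $e$ and $e^{p-1}$. It is a complex of vector bundles over
the sheaf of $p$-th powers. Its fibre at $y$ is
$\mathcal T/\mathfrak m_y^{[p]}\mathcal T$, and we claim that this is free over
$\mathsf A$.

If the vector field $e$ is nonzero at $y$, choose $f\in\mathfrak m_y$ with
$(ef)(y)\ne0$ and put $u=f^{p-1}$. The operator $\sum_ie^iue^{p-1-i}$ is
multiplication by the invariant unit $e^{p-1}(u)$. Hence
$\ker e=\operatorname{im}e^{p-1}$, as claimed. At the unique zero of $e$, it acts on
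the fibre $T$ as a regular nilpotent element of the Levi factor. It acts freely there
by (C) and (D), and the $\mathfrak m_y$-adic filtration gives the claim.

The periodic complex is thus exact. Since $\mathcal T$ has no higher cohomology, the
complex of global sections is exact too, so $\Ind T$ is free.

For an alcove partition $\mu$ we have $\Ind T(\mu)=\nabla(\mu)$. With Lemma~\ref{F},
this proves the assertion for a single tilting module, naturally in that module. In
general, replace $\cN$ by a complex of polynomial tilting modules; this is allowed
because $\Ind$ is exact on good polynomial modules. Each block contains at most one
alcove weight. So in each block the spectral sequence of the double complex
$F(\Ind\cN)$ has a single row.
\end{proof}

\section{A symplectic model for the matching complex}\label{model}

Let $E$ be a vector space of dimension at least $n$. The \emph{multilinear part} of
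a $\GL(E)$-module is its weight space $(1^n,0,\dots,0)$, which is an
$\Symm n$-module. Let $C_n$ be the augmented chain complex of $\M_n$ over $\FF$,
tensored with $\sgn$ and graded by the number $m=d+1$ of edges. It is the multilinear
part of the Koszul complex $\Lambda(\Lambda^2E)\otimes\Lambda E$. We measure degrees
by their \emph{excess}
\[
\ex(n,m)=pm-hn=(n-pk)/2 .
\]

The tensor $\omega$ gives a map $\Lambda^2E\to\Sym^2(E\otimes V)$, and hence a Koszul
complex
\[
K(E)=\Lambda(\Lambda^2E)\otimes\Sym(E\otimes V).
\]
Let $\cK_n$ be its multilinear part. Thus $\cK_n$ has a summand for each matching,
namely the tensor product of copies of $V$ indexed by the unmatched vertices. The
differential removes an edge and inserts $\omega$. Put
\[
\cB=F(\cK_n),\qquad C_{n,\lambda}=\Hom_\bG(\Delta(\lambda),\cK_n).
\]

\begin{proposition}\label{filt}
As a complex of $\FF\Symm n$-modules, $\cB$ is quasi-isomorphic to $C_n$. It is built
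from the complexes $C_{n,\lambda}[\ell(\lambda)]$, where $\lambda$ is $\bG$-regular,
$|\lambda|\le n$ and $|\lambda|\equiv n\pmod2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{F}(1), applying $H_*F$ to the terms of $\cK_n$ gives $C_n$, in a single
row. For the second statement, filter $\cK_n$ as in (A) and apply Lemma~\ref{F}(2).
\end{proof}

Let $\cK_n^{\le s}$ be the part of this filtration with $|\lambda|\le s$, and put
$\cB^{\le s}=F(\cK_n^{\le s})$. Let $\cN_s$ be the part of the invariants $\cK_n^\bN$
on which the centre of $\bL$ has degree $s$. The terms of $\cN_s$ are good polynomial
$\bL$-modules, and
\begin{equation}\label{gr}
\gr_s\cK_n\cong\Ind\cN_s .
\end{equation}
Indeed, $\cN_s$ is the top degree part of $\gr_s\cK_n$, and projection onto it gives
a natural map as in (\ref{gr}). That map is an isomorphism for each
$\nabla(\lambda)$ with $|\lambda|=s$, and hence for their extensions.

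To describe $\cN_s$, let $Q=V/U=U^*$. Let $\Omega\subset\Hom(E,Q)$ be the open set of
surjections. It is an $\bL$-torsor over the Grassmannian $\Gr$ of rank $h$ quotients
of $E$. Let $R$ be the kernel bundle, and put
\[
X=\Lambda^2R,\qquad \eta=\Lambda^2E/X .
\]

\begin{lemma}\label{inv}
If $\dim E\ge h+1$, then $\Sym(E\otimes V)^\bN\cong\Gamma(\Omega,\Sym\eta)$ as modules
over $\Sym(\Lambda^2E)$, equivariantly for $\GL(E)\times\bL$.
\end{lemma}
\begin{proof}
View $\Sym(E\otimes V)$ as the functions on the space of maps $f:E\to V$. We may
restrict to those $f$ for which the composite $\varphi:E\to Q$ is onto, because the
others have codimension at least two. The pullback $\beta$ of the symplectic form
vanishes on $\Lambda^2\ker\varphi$. For fixed $\varphi$, the assignment
$f\mapsto\beta$ is affine-linear onto the fibre of $\eta^*$. Its fibres are the free
$\bN$-orbits $\{f+\sigma\varphi\}$, where $\sigma:Q\to U$ is symmetric. Thus
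$f\mapsto(\varphi,\beta)$ is an $\bN$-torsor over the total space of $\eta^*$.
\end{proof}

Consequently, if $n=s+2j$, then $\cN_s$ is the multilinear part of the global sections
of the complex $\cG^0\to\dots\to\cG^j$, where
\begin{equation}\label{G}
\cG^i=\Lambda^{j-i}(\Lambda^2E)\otimes\Sym^i\eta
\end{equation}
sits in degree $j-i$. The complex of bundles $\cG^\bullet$ is the Koszul resolution of
$\Lambda^jX$.

\section{Computing the contribution of large weights}\label{large}

Put $J=\lfloor n/(100hp)\rfloor$. Assume that $J\ge h(h+1)$ and that $\dim E>h+10n$.

\begin{proposition}\label{pieces}
Let $0\le j\le J$ and $s=n-2j$, and let $\mu$ be an alcove partition of $s$.
\begin{enumerate}
\item In degrees below $80J$, the only homology of $\Ver_\mu(\cN_s)$ is
$P(\mu,j):=H_j\Ver_\mu(\cN_s)$.
\item Projection onto the top term of $\cN_s$ embeds $P(\mu,j)$ in
$\bigoplus_\sigma\Ver_\mu(U^{\otimes s})$, where $\sigma$ runs over the matchings with
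$j$ edges.
\item The Brauer character of $P(\mu,j)$ is
$\sum_\alpha\sum_{\kappa\in\mathcal Q_j}\chi^{(\alpha,\kappa)}$, with $\alpha$ as in
{\rm(\ref{euler})}.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: cohomology on $\Omega$.}
Consider a bundle $\Phi$ on $\Omega$ that is filtered by polynomial functors of
$(E,R,Q)$, of degree $D\le2J$ in $R$ and $Q$ together. Let $\cS(\Phi)$ be the
multilinear part of $R\Gamma(\Omega,\Phi)$, truncated above cohomological degree $n$.

The bundle $R$ is resolved by the cosimplicial bundle with terms $E\oplus Q^{\oplus c}$,
and this resolution is locally split. Applying a functor of degree $D$ and normalizing
gives a resolution of length at most $D$ by trivial bundles \cite{DP}. Moreover,
\[
\Gamma(\Omega,\mathcal O)=\Sym(E\otimes U),\qquad
H^c(\Omega,\mathcal O)=0\quad(0<c<\dim E-h).
\]
It follows that $\cS$ takes short exact sequences to triangles. It also follows that
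$\cS(\Phi)$ is built from modules $A\otimes U^{\otimes b}$ in cohomological degrees
$0,\dots,D$, with $A$ polynomial in $Q$ of degree at most $D$. By Lemma~\ref{amp},
\begin{equation}\label{upper}
H_i\Ver\cS(\Phi)=0\qquad\text{for } i>(h-1)D/p .
\end{equation}

A Schur algebra of degree $D$ has global dimension at most $2D$ \cite{Tot}. Hence
$\Ext^c_\bL(\Delta(\lambda),\cS(\Phi))$ vanishes for $c>3D$. For $c\le3D$, it is the
multilinear part of $H^c(\Gr,\nabla_\lambda(Q)\otimes\Phi)$.

Call $\Phi$ \emph{admissible} if it is filtered by bundles
$\nabla_\kappa(R)\otimes\nabla_{\kappa'}(Q)$, tensored with functors of $E$. The bundles
$\Sym^iX$ and $\Sym^i\eta$ are admissible, by the characteristic-free decompositions of
$\Sym(\Lambda^2R)$ and $\Sym(R\otimes Q)$ \cite{Bof}. So are their tensor products.

For admissible $\Phi$, Kempf's vanishing theorem shows that the above $\Ext$ groups
vanish when $c>0$ and $\lambda_h\ge2J$. If instead $\lambda_h<2J$ and
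$|\lambda|\ge n-2J$, then $h>1$ and
\begin{equation}\label{unbal}
\ell_\bL(\lambda)\ge\frac1p\Big(\frac{n-2J}{h}-2J\Big)-1\ge90J .
\end{equation}
Now let $\Psi$ be an admissible functor of $R$ alone. Then $\cS(\Psi)$ has central
degree at least $n-2J$. So (A) and (\ref{unbal}) give
\begin{equation}\label{lower}
H_i\Ver\cS(\Psi)=0\qquad\text{for } i<0 .
\end{equation}

\emph{Step 2: a lower bound.}
We claim that (\ref{lower}) also holds for $\Psi\otimes\Lambda^iX$ whenever
$\deg\Psi+2i\le2J$. We use induction on $i$, the case $i=0$ being (\ref{lower}).
Consider the de Rham complex
\[
\Sym^iX\to\Sym^{i-1}X\otimes X\to\dots\to\Lambda^iX .
\]
By Cartier's theorem \cite[Theorem 4.1]{FS}, it is exact unless $i=pa$. In that case its
cohomology at place $c$ is $\Phi_c^{(1)}$, where $\Phi_c=\Sym^{a-c}X\otimes\Lambda^cX$
and $0\le c\le a$.

Resolve $\Phi_c$ as in Step 1, with length at most $2a$, and take the Frobenius twist. A
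twisted term involving $E$ has no effect on multilinear parts, since each of its weights
has an entry at least $p$. Hence $\cS(\Psi\otimes\Phi_c^{(1)})$ is built from complexes
$A\otimes\cS(\Psi)$, shifted down by at most $2a$, with $A$ polynomial in $Q$ of degree
$2pa$. By Lemma~\ref{amp} and (\ref{lower}), its image under $\Ver$ lives in
cohomological degrees at most $2a+2(h-1)a=(p-1)a$.

So $\Ver\cS$ of the whole de Rham complex, tensored with $\Psi$, lives in cohomological
degrees at most $a+(p-1)a=i$. By induction, the complex with its last term removed lives
in cohomological degrees at most $i-1$. The last term is at place $i$, so the claim
follows from the long exact sequence.

\emph{Step 3: an upper bound.}
For $i\ge1$, the bundle $\cG^i$ has degree $2i$ in $R$ and $Q$. As $2(h-1)<p$,
(\ref{upper}) shows that $\Ver\cS(\cG^i)$ lives in degrees at most $i-1$. The bundle
$\cG^0/\Lambda^jX$ is resolved by $\cG^1\to\dots\to\cG^j$, so its image under $\Ver\cS$
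lives in degrees at most $0$. Also, $\cS(\cG^0)=\bigoplus_\sigma U^{\otimes s}$ is
tilting. Together with Step 2, this shows that $\Ver\cS(\Lambda^jX)$ is concentrated in
degree zero and embeds in $\Ver\cS(\cG^0)$.

\emph{Step 4: comparison with $\cN_s$.}
The cone of the natural map $\cN_s\to\cS(\Lambda^jX)[j]$ is built from the cones $Z_i$ of
the maps $H^0\cS(\cG^i)\to\cS(\cG^i)$, shifted up by $j-i$. The modules $H^0\cS(\cG^i)$
are the terms of $\cN_s$, and so are good. By Step 1, $\RHom(\Delta(\lambda),Z_i)$
vanishes if $\lambda_h\ge2J$, and it always lives in cohomological degrees at most $6J$.
By (A) and (\ref{unbal}), $\Ver Z_i$ lives in degrees at least $84J$. This proves (1) and
(2).

For (3), we take the Euler characteristic of $\Ver_\mu\cS(\Lambda^jX)$. By Littlewood's
identity, $\Lambda^j(\Lambda^2R)$ has character $\sum_{\kappa\in\mathcal Q_j}s_\kappa$.
Thus the resolution in Step 1 has character
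\[
\sum_{\kappa\in\mathcal Q_j}s_\kappa[E-Q]\cdot\operatorname{ch}\Sym(E\otimes U).
\]
Multiply the term indexed by $\kappa$ by $\prod_{a<b}(1-z_b/z_a)$ and extract the
coefficient of $z^\alpha$. By Bernstein's formula \cite[I.5, Example 29]{Mac}, the result
is $s_{(\alpha,\kappa)}[E]$. Now apply (\ref{euler}).
\end{proof}

Put $Y=\cB^{\le n-2J-2}$ and $\overline\cB=\cB/Y$.

\begin{corollary}\label{top}
Suppose that $x=\ex(n,m)\le J-h(h+1)/2$. Then $H_m(\overline\cB)$ has a filtration whose
quotients are the modules $P(\mu(k,S),\,x+\|S\|)$, one for each $S\subseteq[h]$ with
$x+\|S\|\ge0$.
\end{corollary}
\begin{proof}
Let $s=n-2j$ with $j\le J$, and apply (\ref{gr}) and Lemma~\ref{levi}. By
Lemma~\ref{length}, the group $H_q\Ver_\mu(\cN_s)$ contributes to $\gr_s\cB$ in excess
$pq-2hj-\|S(\mu)\|$. For $q\ge80J$ this exceeds $J$. For $q=j$ it equals $j-\|S(\mu)\|$,
and then $\mu=\mu(k,S(\mu))$. So the listed modules are exactly the summands of the groups
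$H_m(\gr_s\cB)$.

It remains to see that they do not cancel. Passing to the link of a matching $\sigma$ with
$j$ edges gives a chain map $\cK_n\to\cK_s[j]$. Since $\cK_s=\cK_s^{\le s}$, we obtain maps
\[
H_m(\gr_s\cB)\to H_m(\cB/\cB^{\le s-2})\to\bigoplus_\sigma H_{m-j}F(\gr_s\cK_s).
\]
The composite is injective by Proposition~\ref{pieces}(2). The same holds in degree $m-1$.
Hence all the relevant connecting homomorphisms vanish.
\end{proof}

\section{Detecting homology with tensor space}\label{small}

We now show that $Y$ has no homology of small excess. By an \emph{antisymmetrizer} we mean
an element $\sum_{\pi\in\Symm T}\sgn(\pi)\pi$, where $T\subseteq[n]$ has $h+2$ elements.
An $\Symm n$-module is \emph{$b$-small} if it is killed by every product of $b$
antisymmetrizers on pairwise disjoint sets. This property passes to subquotients. An
extension of a $b$-small module by a $b'$-small module is $(b+b')$-small.

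\begin{lemma}\label{vertex}
Let $b\ge1$. If $H_m(C_n)$ is not $b$-small, then $H_{m'}(C_{n'})\ne0$ for some $n'<n$ and
some $m'$ with $\ex(n',m')\le\ex(n,m)-b/(h+3)$.
\end{lemma}
\begin{proof}
Remove the sign twist. The product of antisymmetrizers becomes the norm of a Young group, so
it factors through the complex of coinvariants. For a Young group $\Symm\gamma$, this complex
is the weight space $K'_\gamma$ of $K'=\Lambda(\Sym^2E)\otimes\Sym E$, the chain complex of
graphs with degrees bounded by $\gamma$ \cite{J1,RR}. Thus $H_m(K'_\gamma)\ne0$, where
$\gamma$ has $b$ entries $h+2$ and all its other nonzero entries are $1$.

Let $u$ be a variable of weight $h+2$. As $u^2$ is a nonzerodivisor, we may drop the loop at
$u$ and replace $\Sym E$ by $\Sym E/(u^2)$. Now filter by the number $v$ of edges at $u$,
which is $h+1$ or $h+2$. The quotients are sums of complexes $K'_{\gamma'}[v]$, where
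$\gamma'$ is obtained by deleting $u$ and lowering $v$ other entries by one. Some
$H_{m-v}(K'_{\gamma'})$ is therefore nonzero. The excess has changed by
\[
-pv+h(h+2+v)\le-1 .
\]

Each such step uses up at most $h+3$ of the entries $h+2$. We repeat it until none is left,
which takes at least $b/(h+3)$ steps. All remaining entries are less than $p$, so the
resulting weight space is a direct summand of the chain complex of a smaller matching complex.
\end{proof}

Let $E_0$ have dimension $h+1$, and let $B_r=\operatorname{End}_{\GL(E_0)}(E_0^{\otimes r})$.
By De Concini and Procesi \cite{DCP}, $B_r$ is the quotient of $\FF\Symm r$ by the ideal
generated by the antisymmetrizers. For a complex $Z$ of $\FF\Symm n$-modules, put
\[
\Pi_t(Z)=B_{n-t}\otimes^{L}_{\FF\Symm{n-t}}Z .
\]

\begin{lemma}\label{detect}
Suppose that $H_m(Z)$ is the lowest nonzero homology group of a bounded complex $Z$, and that
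it is $b$-small. Then $H_m\Pi_t(Z)\ne0$ for some $t\le(b-1)(h+2)$.
\end{lemma}
\begin{proof}
Choose a longest product $a$ of disjoint antisymmetrizers with $aH_m(Z)\ne0$. We may assume
that it involves exactly the last $t$ letters. Then $aH_m(Z)$ is an $\Symm{n-t}$-quotient of
$H_m(Z)$, and by maximality it is a $B_{n-t}$-module. So
$H_m\Pi_t(Z)=B_{n-t}\otimes_{\FF\Symm{n-t}}H_m(Z)$ is nonzero.
\end{proof}

The next estimate is the heart of the proof. Put
\[
c_1=2h(h+1)/3,\qquad c_0=h(h+1)/2+pc_1 .
\]

\begin{proposition}\label{estimate}
If $\lambda$ is $\bG$-regular and $H_m\Pi_t\big(C_{n,\lambda}[\ell(\lambda)]\big)\ne0$, then
\[
\ex(n,m)\ge\frac{n-|\lambda|}{6}-c_0-pt .
\]
\end{proposition}

We use the classical description of the homology of symmetric groups \cite[I.4]{CLM}, in the
equivariant form of Cohen, Hemmer and Nakano \cite{CHN}. Let $W$ be a vector space placed in
degree $0$ or $1$, with Koszul signs. Then $\bigoplus_aH_*(\Symm a;W^{\otimes a})$ is the free
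graded-commutative algebra on $W$ and on \emph{higher generators}. The higher generators form
one copy of $W^{(r)}$, with $a=p^r$, for each admissible sequence of $r\ge1$ Dyer--Lashof
operations. Each operation sends degree $\delta$ to
\[
p\delta+i(p-1)-\epsilon,\qquad\text{where } i\ge1,\ \ i\equiv\delta\pmod 2,\ \ \epsilon\in\{0,1\}.
\]

\begin{proof}[Proof of Proposition~\ref{estimate}]
Write $\mathcal{H}_r=E_0^{\otimes r}\otimes^L_{\FF\Symm r}\cK_r$. The bar resolution represents
this and the following derived tensor product by complexes of tilting modules. Hence
\[
\Pi_t(C_{n,\lambda})=\RHom_{\GL(E_0)\times\bG}\big(E_0^{\otimes(n-t)}\boxtimes\Delta(\lambda),\
E_0^{\otimes(n-t)}\otimes^L_{\FF\Symm{n-t}}\cK_n\big).
\]
Filter $\cK_n$ by the edges meeting the last $t$ vertices. This shows that the second argument
is built from upward shifts of the complexes
\begin{equation}\label{cut}
(E_0^{\otimes v}\boxtimes V^{\otimes a})\otimes\mathcal H_{n-t-v},\qquad a+v\le t .
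\end{equation}

Next we analyse $\mathcal H=\bigoplus_r\mathcal H_r$. Take group homology first, termwise in
$\cK_r$. The result is a differential algebra $K(E_0)\otimes\mathcal D$. Here $\mathcal D$ is
free on the higher generators of $E_0\otimes V$, placed in degree $0$, and of $\Lambda^2E_0$,
placed in degree $1$. Truncation in the direction of group homology shows that $\mathcal H$ is
built from the rows of this algebra. The differential lowers the number of edges. So if we
filter each row by the number of edges in the factor $\mathcal D$, then only the differential
of $K(E_0)$ survives.

For $E=E_0$, the bundle $R$ is a line bundle, so $\eta=\Lambda^2E_0$. By Lemma~\ref{inv},
\[
\Hom_\bG(\Delta(\kappa),\Sym(E_0\otimes V))=\nabla_\kappa(E_0)\otimes\Sym(\Lambda^2E_0).
\]
By (A), $K(E_0)$ is thus built from the modules $\nabla_\kappa(E_0)\boxtimes\nabla(\kappa)$, all
in degree zero. Altogether, $\mathcal H_r$ is built from complexes
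\[
\big(\nabla_\kappa(E_0)\boxtimes\nabla(\kappa)\big)\otimes W^{(1)}[\delta],
\]
where $W^{(1)}$ is a tensor product of symmetric and exterior powers of spaces of higher
generators. There are finitely many pieces in each degree. Since generalized Schur algebras
have finite global dimension, it suffices to bound each piece separately.

Let $w_1$ be the sum of $p^{r'-1}$ over the factors $(E_0\otimes V)^{(r')}$ of $W^{(1)}$, counted
with multiplicity. Define $w_2$ in the same way for $\Lambda^2E_0$, and put $w=w_1+2w_2$. Then
$r=|\kappa|+pw$.

A generator $(\Lambda^2E_0)^{(r')}$ has degree at least $(2p-2)p^{r'-1}$. A generator
$(E_0\otimes V)^{(r')}$ has degree at least $(2p-3+\frac13)p^{r'-1}$, except for one copy of
$(E_0\otimes V)^{(1)}$ in degree $2p-3$. That degree is odd, so the exceptional generators occur
at most $\dim(E_0\otimes V)=2h(h+1)$ times. Hence
\[
\delta\ge(2p-3+\tfrac13)w_1+(2p-2)w_2-c_1 .
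\]
For $\GL(E_0)$ we have $c(W)\le hw_1+(2h-2)w_2$. For $\bG$ we have $c(W)\le(p-2)w_1$, and all
weights $\nu$ of $W$ satisfy $|\nu|\le w_1$.

Insert this piece into (\ref{cut}). The module $V^{\otimes a}\otimes\nabla(\kappa)$ is filtered
by modules $\nabla(\kappa')$ with $|\kappa'|\ge|\kappa|-a$. Filter $W$ by simple modules, and
apply the K\"unneth formula and Lemma~\ref{twist}. A contribution in degree $m$ then requires a
$\bG$-regular $\kappa'$ with $|\kappa'|\le|\lambda|+pw$ and
\begin{align*}
m&\ge\delta-\big(hw_1+(2h-2)w_2\big)+\ell(\kappa')-(p-2)w_1\\
&\ge\ell(\kappa')+(h+\tfrac13)w-c_1 .
\end{align*}
Also $n=|\kappa|+pw+t+v\le|\kappa'|+pw+2t$. By Lemma~\ref{length},
\[
\ex(n,m)\ge pw/3-c_0-2ht .
\]
Finally, $n\le|\lambda|+2pw+2t$, so $pw/3\ge(n-|\lambda|)/6-t/3$.
\end{proof}

\begin{corollary}\label{line}
If $H_m(C_n)\ne0$, then $\ex(n,m)\ge-c_0$. Moreover, $H_m(C_n)$ is $b$-small for every positive
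integer $b>(h+3)(\ex(n,m)+c_0)$.
\end{corollary}
\begin{proof}
Take a counterexample to the first statement with $n$ minimal, and then with $m$ minimal. By
Lemma~\ref{vertex}, $H_m(C_n)$ is $1$-small. So $H_m\Pi_0(C_n)\ne0$ by Lemma~\ref{detect}. This
contradicts Propositions~\ref{filt} and~\ref{estimate}. The second statement follows from the
first and Lemma~\ref{vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Take $\varepsilon$ small and $n$ large, so that in particular
$\varepsilon n+p\le J-h(h+1)/2$. We claim that $Y$ has no homology of excess at most
$\varepsilon n$. Otherwise, let $H_m(Y)$ be its lowest nonzero homology group, and consider the
exact sequence
\[
H_{m+1}(\overline\cB)\to H_m(Y)\to H_m(C_n).
\]
By Corollary~\ref{top}, the left-hand term is an extension of at most $2^h$ modules $P(\mu,j)$
with $j\le\varepsilon n+p+h^2$. Each of these is $(2j+1)$-small by Proposition~\ref{pieces}(2).
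Indeed, among $2j+1$ disjoint sets one avoids the vertices of $\sigma$, and its antisymmetrizer
kills $U^{\otimes s}$. The right-hand term is controlled by Corollary~\ref{line}. Hence
Lemma~\ref{detect} gives $H_m\Pi_t(Y)\ne0$ for some $t\le c_2(\varepsilon n+1)$, where $c_2$
depends only on $p$.

On the other hand, $Y$ is built from complexes $C_{n,\lambda}[\ell(\lambda)]$ with
$n-|\lambda|>2J$. Proposition~\ref{estimate} yields
\[
\varepsilon n\ge J/3-c_0-pc_2(\varepsilon n+1).
\]
Since $J=\lfloor n/(100hp)\rfloor$, this is false for small $\varepsilon$ and large $n$. The
claim follows.

Thus $H_m(C_n)\cong H_m(\overline\cB)$ whenever $\ex(n,m)\le\varepsilon n$, and this inequality
holds if $n\le(p+\varepsilon)k$. Corollary~\ref{top} and Proposition~\ref{pieces}(3) now give
(\ref{formula}).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{ranks}}]
For large $n$ in our range we have $n<k^2$, so the groups are finite by Theorem~\ref{bouc}. If
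$r(n,k)$ denotes the $p$-rank, the universal coefficient theorem gives
$b(n,k)=r(n,k)+r(n,k+2)$. This proves (1).

For $n<pk-h(h+1)$ the sum (\ref{formula}) is empty. For $n=pk-h(h+1)$, the only piece is
$P(\mu,0)=\Ver_\mu(U^{\otimes n})$ with $\mu=\mu(k,[h])$. By Mathieu \cite{Mat}, this is a simple
module, and its dimension is the stated number of tableaux. This proves (2).

For $p=5$, the difference $\lambda_1-\lambda_2$ performs a walk of length $n$ on $\{0,1,2,3\}$.
It starts at $0$, and ends at $0$ if $n$ is even and at $3$ if $n$ is odd. There are $F_{n-1}$
such walks, which proves (3).
\end{proof}

\section{Remarks and further directions}\label{further}

The constants $\varepsilon$ and $n_0$ are effective, but we have not tried to optimize them. Some
restriction on the range is necessary, because the formula takes no account of the rational
homology that appears at $n=k^2$. For $p=3$, $n=16$ and $k=4$, it gives $72864$, whereas the data
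in \cite{J2} give dimension $84876$. It would be interesting to know whether
Corollary~\ref{ranks}(2) holds for all $k\ge h+2$, as it does numerically for $(p,k)=(5,4)$.

Corollary~\ref{ranks} counts the cyclic summands of the $p$-primary part but does not give their
orders. We expect these groups to be elementary abelian throughout the stable range. Our argument
takes place in characteristic $p$ and does not prove this.

Finally, the proof needs $p$ to be odd, since it uses a symplectic space of dimension $p-1$. The
prime $2$ requires a different model.

\end{document}
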